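\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ms}{\mathsf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spec}{spec}

\title[Dunkl processes and Dunkl kernels of large dimensions]{Determinant formulas and limit theorems for Dunkl processes and Dunkl kernels of large dimensions}
\author{Claude}
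\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an exact determinant formula for the Dunkl processes of types A and B with arbitrary positive multiplicities. The expectation of a product over the $N$ particles equals the expected determinant of a function of a matrix martingale, and this martingale differs from a matrix Brownian motion by a term which stays bounded as $N\to\infty$. The formula yields a law of large numbers, a central limit theorem and large deviation principles, all expressed by free Brownian motion. In particular, we describe by free probability the non-symmetric limit laws of type B found by Voit and Woerner, and we determine the large deviations from them. Finally, we obtain a non-symmetric counterpart of the large $N$ asymptotics of the Harish-Chandra--Itzykson--Zuber integral: for every multiplicity, generating functions of the Dunkl kernel of type A over the symmetric group are asymptotically Fuglede--Kadison determinants.
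\end{abstract}

\maketitle

\section{Introduction}

Dunkl processes of types A and B are systems of $N$ particles on $\R$ with a repulsion of Calogero--Moser--Sutherland type. In addition, the particles exchange places or change signs at rates given by inverse squares of distances; see \cite{RV}. If one forgets labels and signs, one obtains multivariate Bessel processes, and the Dunkl kernel in the transition density is replaced by a Bessel function.

Voit and Woerner \cite{VW} showed that the empirical measures of the Bessel processes converge for $N\to\infty$ to free convolutions. For Dunkl processes of type B they found new non-symmetric limits. They characterized these by PDEs for the Stieltjes transforms and left open a general description by free probability. On the symmetric side much more is known, including large deviations at speed $N^2$ and the asymptotics of the Bessel functions \cite{GZ,Gu,HM}. These results do not see the jumps, whose entropy is of smaller order. In this paper we determine the behaviour of the jumps. They turn out to be governed by the full noncommutative distribution of free Brownian motion.

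We first fix the processes. For $\alpha=e_i\pm e_j$ let $\sigma_\alpha$ be the reflection in $\alpha^\perp$, let $\sigma_i$ change the sign of the $i$-th coordinate, and put
$$K_\alpha f(y)=\frac{\partial_\alpha f(y)}{\langle\alpha,y\rangle}+\frac{f(\sigma_\alpha y)-f(y)}{\langle\alpha,y\rangle^2},\qquad
K_if(y)=\frac{\partial_if(y)}{y_i}+\frac{f(\sigma_iy)-f(y)}{2y_i^2}.$$
For $\beta\in\,]0,\infty]$ and $\nu\ge0$ the renormalized Dunkl generators are
$$\cL^A=\frac1{2\beta}\Delta+\sum_{i<j}K_{e_i-e_j},\qquad
\cL^B=\cL^A+\sum_{i<j}K_{e_i+e_j}+\nu\sum_iK_i .$$
The multiplicities are $\beta$ in type A and $(\nu\beta,\beta)$ in type B, and $\beta=\infty$ is the frozen case. Let $\xi_t=(\xi^1_t,\dots,\xi_t^N)$ be the Markov process with generator $\cL/N$ and start in $x\in\R^N$. This is the renormalized process of \cite{VW} divided by $\sqrt N$. Its semigroup $P_t$ acts on polynomials by the terminating series $e^{t\cL/N}$. In the limit theorems we always assume that
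\begin{equation}\label{hyp}
\beta=\beta_N\ge\beta_0>0,\quad \frac{\nu_N}{N}\to\nu_0<\infty,\quad \max_i|x_i|\le K,\quad \frac1N\sum_i\delta_{x_i}\to\mu\ \text{ weakly}.
\end{equation}

Fix $0<t_1<\dots<t_r$ and put $\Xi^i=(x_i,\xi^i_{t_1},\dots,\xi^i_{t_r})$. Let $\cT$ be the space of finite sums of real functions
\begin{equation}\label{prod}
F(y_0,\dots,y_r)=h_0(y_0)h_1(y_1)\cdots h_r(y_r),
\end{equation}
where $h_0$ is bounded, Borel and $\mu$-a.e.\ continuous, and $h_1,\dots,h_r$ are bounded and Lipschitz. The space $\cT_{pol}$ is defined in the same way with polynomials $h_1,\dots,h_r$.

We next introduce a Euclidean space $\fp$ of Hermitian $n\times n$ matrices, elements $X(x)\in\fp$, and two $n\times N$ matrices $L,V$.

\emph{Type A.} Here $n=N$, the space $\fp$ consists of all Hermitian matrices, $|X|^2=\Tr X^2$, $X(x)=\diag x$, and $L=V=I$.

\emph{Type B.} For $\nu>0$ let $m=\lceil\nu\rceil-1$ and $n=2N+m$. Let $u_1,\dots,u_{N+m}$, $v_1,\dots,v_N$ be the standard basis of $\C^{N+m}\oplus\C^N$. The space $\fp$ consists of the matrices $X=\left(\begin{smallmatrix}0&Z\\Z^*&0\end{smallmatrix}\right)$ with $Z\in\C^{(N+m)\times N}$, and $|X|^2=\Tr Z^*Z$. The element $X(x)$ has $Z=\sum_{a\le N}x_au_av_a^*$. The columns of $L$ are $u_i+v_i$, and those of $V$ are $v_i$.

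In both cases $H_t$ denotes a Brownian motion in $\fp$ with variance $t/N$ in each orthonormal coordinate. For a process $X$ in $\fp$ and $F$ as in \eqref{prod} we define the $N\times N$ matrix
$$F[X]=h_0(\diag x)\,L^*\,h_1(X_{t_1})\cdots h_r(X_{t_r})\,V,$$
and we extend this linearly in $F$. Our first result is exact for each $N$.

\begin{theorem}\label{T1}
Let $\beta<\infty$, and let $\nu>0$ in type B. There is a continuous martingale $X_t=X(x)+H_t+D_t$ in $\fp$ with $\E|D_t|^2\le2(1+\beta^{-1/2})^2t$ such that, for all $F$ in the complex span of $\cT$ or of $\cT_{pol}$,
\begin{equation}\label{det}
\E\prod_{i=1}^NF(\Xi^i)=\E\det F[X].
\end{equation}
\end{theorem}

As $\E|H_t|^2\ge Nt$, the correction $D$ is negligible in large dimensions. We thus replace $X$ by the following free processes.

\emph{Type A.} In a tracial $W^*$-probability space $(\mathcal M,\tau)$ let $\ms a$ have the law $\mu$, and let $\ms s_t$ be a free Brownian motion of variance $t$ which is free from $\ms a$. Put $\ms x_t=\ms a+\ms s_t$ and $F[\ms x]=h_0(\ms a)h_1(\ms x_{t_1})\cdots h_r(\ms x_{t_r})$.

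\emph{Type B.} Let $\tau$ be a trace on $\mathcal M$ with $\tau(1)=2+\nu_0$. Take projections $\ms p+\ms q=1$ with $\tau(\ms p)=1$, a partial isometry $\ms j$ with $\ms j^*\ms j=\ms p$ and $\ms j\ms j^*\le\ms q$, and $\ms a\in\ms p\mathcal M\ms p$ with law $\mu$. With respect to the normalized trace, let $\ms s_t$ be a free Brownian motion of variance $2(2+\nu_0)t$ which is free from these elements. Put $\ms y_t=\ms j\ms a+\ms q\ms s_t\ms p$, $\ms x_t=\ms y_t+\ms y_t^*$ and
$$F[\ms x]=h_0(\ms a)(\ms p+\ms j^*)h_1(\ms x_{t_1})\cdots h_r(\ms x_{t_r})\ms p .$$
This operator is regarded as an element of the probability space $(\ms p\mathcal M\ms p,\tau)$.

We write $\Det\ms k=\exp\tau(\log|\ms k|)$ for the Fuglede--Kadison determinant. We call $\ms k$ \emph{admissible} if $0$ lies in the unbounded component of its resolvent set.

\begin{theorem}\label{T2}
Assume \eqref{hyp}, in type A or B.
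\begin{enumerate}
\item The measures $\frac1N\sum_i\delta_{\Xi^i}$ tend weakly a.s.\ to the probability measure which assigns the integral $\tau(F[\ms x])$ to each $F\in\cT$.
\item For $f\in\cT_{pol}$, the variables $N^{-1/2}\sum_i\bigl(f(\Xi^i)-\E f(\Xi^i)\bigr)$ tend, with all moments, to a centered normal law with variance
$\tau\bigl((f^2)[\ms x]\bigr)-\tau\bigl(f[\ms x]^2\bigr)$.
\item If $F\in\cT$, $\inf F>0$, and $F[\ms x]$ is admissible, then
$$\lim_{N\to\infty}\frac1N\log\E\prod_iF(\Xi^i)=\log\Det F[\ms x].$$
Without admissibility the right side is still an upper bound for the $\limsup$.
\end{enumerate}
\end{theorem}

In type A, the limit in (1) is Biane's classical version of free Brownian motion \cite{Bi}. Wang \cite{W} has recently obtained this process from the finite free heat flow, which is the frozen radial motion of type A, and we make no claim of novelty for (1) in that case. Parts (2) and (3) involve alternating moments such as $\tau(g(\ms a)h(\ms x_t)g(\ms a)h(\ms x_t))$, which are not time-ordered.

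Admissibility is automatic in two important cases. The first contains the answer to the question left open in \cite{VW}. For $t>0$ let $\ms a,\ms c,\ms w$ be free, where $\ms a$ has the law $\mu$, $\ms c$ is circular with $\tau(\ms c^*\ms c)=2t$, and $\ms w$ has the Marchenko--Pastur law with R-transform $2t\nu_0/(1-2tz)$. Put
$$\ms z=\ms a+\ms c,\qquad \ms r=(\ms z^*\ms z+\ms w)^{1/2},\qquad \ms u=\ms z\,\ms r^{-1}.$$
Here $\ms u$ is a contraction, taken to be $0$ on $\ker\ms r$. For a function $h$ let $h_\pm(y)=(h(y)\pm h(-y))/2$.

\begin{theorem}\label{T3}
Assume \eqref{hyp} and let $t>0$.
\begin{enumerate}
\item In type B, the measures $\frac1N\sum_i\delta_{\xi_t^i}$ tend weakly a.s.\ to the measure $\mu_t$ with
$$\int h\,d\mu_t=\tau\bigl(h_+(\ms r)+\ms u\,h_-(\ms r)\bigr),\qquad
\int\frac{d\mu_t(y)}{\zeta-y}=\tau\bigl((\zeta+\ms z)(\zeta^2-\ms r^2)^{-1}\bigr).$$
They satisfy a large deviation principle in the weak topology with speed $N$ and good rate function $\rho\mapsto\sup_f\bigl(\int f\,d\rho-\Lambda(f)\bigr)$, where $f$ runs through the bounded Lipschitz functions and
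$$\Lambda(f)=\log\Det\bigl((e^f)_+(\ms r)+\ms u\,(e^f)_-(\ms r)\bigr).$$
\item In type A, let $I$ be a Borel set with $\mu(\partial I)=0$, and $\ms e=1_I(\ms a)$. The measures $\frac1N\sum_{i:\,x_i\in I}\delta_{\xi^i_t}$ satisfy such a principle with $\Lambda(f)=\tau\bigl(\ms e\log(\ms e\,e^{f(\ms x_t)}\ms e)\bigr)$.
\end{enumerate}
\end{theorem}

We finally turn to the Dunkl kernel $E_\beta$ of type $A_{N-1}$, which is positive on $\R^N\times\R^N$. For $x,y\in\R^N$ consider the probability measure
$$\pi(w)=\frac{E_\beta(\beta Nx,wy)}{\sum_{v\in S_N}E_\beta(\beta Nx,vy)}\qquad(w\in S_N).$$
The denominator is $N!$ times the Bessel function, whose asymptotics are treated in \cite{GZ,HM}. Thus $\pi$ is exactly what the Dunkl kernel contains beyond the Bessel function. Let $A=\diag x$ and $B=U\diag(y)U^*$, where $U\in U(N)$ has the Harish-Chandra--Itzykson--Zuber (HCIZ) law
\begin{equation}\label{hciz}
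\text{const}\cdot\exp\bigl(N\Tr(AU\diag(y)U^*)\bigr)\,dU .
\end{equation}
We write $\tr=\Tr/N$.

\begin{theorem}\label{T4}
Fix $\beta\in\,]0,\infty[$. Let the coordinates of $x,y\in\R^N$ be bounded by $K$, and suppose that $\E\tr Q(A,B)\to\tau(Q(\ms a,\ms b))$ for all noncommutative polynomials $Q$. Let $\mu$ be the law of $\ms a$. Let $F\in\cT$ with $r=1$ and $\inf F>0$, and define $F[\ms a,\ms b]$ as in type A with $\ms x_{t_1}=\ms b$. If $F[\ms a,\ms b]$ is admissible, then
$$\lim_{N\to\infty}\frac1N\log\sum_{w\in S_N}\pi(w)\prod_{i=1}^NF\bigl(x_i,(wy)_i\bigr)=\log\Det F[\ms a,\ms b].$$
In particular, under $\pi$ the measures $\frac1N\sum_i\delta_{(x_i,(wy)_i)}$ tend in probability to the measure $g\otimes h\mapsto\tau(g(\ms a)h(\ms b))$, and Theorem \ref{T3}(2) holds with $wy$ and $\ms b$ in place of $\xi_t$ and $\ms x_t$.
\end{theorem}

The hypothesis on $(A,B)$ always holds along subsequences. For the identification of $(\ms a,\ms b)$ from the limits of the empirical measures of $x$ and $y$ see \cite{Gu,BGH}; we do not use it. Note that the limit does not depend on $\beta$, and that the coupling of $x$ and $y$ need not be small. We do not determine the limits for non-admissible operators, and we do not treat kernels of type B.

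Several ideas behind Theorem \ref{T1} have appeared before. Matrix diffusions whose noise is modified in the moving eigenbasis produce the Bessel processes with general $\beta$ \cite{AG}; see also \cite{M} for a geometric construction of radial Dunkl processes. Eigenvector moments of Dyson's Brownian motion follow a random walk with inverse square rates \cite{BY}, and suitable minors follow an exclusion process \cite{Be}. The representation of transpositions by $\mathfrak{sl}_2$-Casimirs on a zero weight space is used in \cite{TL}. A link between fermions, free probability and large deviations is known for the nearest neighbour exclusion process \cite{BBBH}.

Sections 2 and 3 contain the proof of Theorem \ref{T1}. Theorems \ref{T2}, \ref{T3} and \ref{T4} are proved in Sections 4, 5 and 6 respectively. Constants $c,C>0$ are independent of $N$.

\section{A matrix process for Dunkl processes of type A}

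Let $\Omega=\sum_{w\in S_N}\sgn(w)e_w\in(\C^N)^{\otimes N}$ with $e_w=e_{w(1)}\otimes\dots\otimes e_{w(N)}$. For $X\in\fp$ let $X^{(i)}$ be $X$ acting on the $i$-th factor. These operators commute, so for continuous $f$ on $\R^N$ we may define
$$f(X^\otimes)=f(X^{(1)},\dots,X^{(N)}),\qquad \Psi_f(X)=f(X^\otimes)\,\Omega .$$
If $f$ is a polynomial, so is $\Psi_f$. With $x_w=(x_{w(1)},\dots,x_{w(N)})$ and $k\in U(N)$ we have
\begin{equation}\label{equiA}
\Psi_f(X(x))=\sum_w\sgn(w)f(x_w)e_w,\qquad \Psi_f(kXk^*)=(\det k)^{-1}k^{\otimes N}\Psi_f(X).
\end{equation}
Let $S:\fp\to\fp$ multiply the diagonal entries by $\beta^{-1/2}$ and fix all other entries. Let $(E_\gamma)$ be an orthonormal eigenbasis of $S$ with eigenvalues $s_\gamma$, and put $\mathcal A=\frac12\sum_\gamma s_\gamma^2\,\partial_{E_\gamma}^2$.

\begin{lemma}\label{LA}
For all polynomials $f$ and all $x\in\R^N$, $(\mathcal A\Psi_f)(X(x))=\Psi_{\cL^Af}(X(x))$.
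\end{lemma}

\begin{proof}
Both sides are polynomials in $x$, so we may assume that the $x_a$ are distinct. The diagonal directions give $\Psi_{\Delta f/(2\beta)}$ by \eqref{equiA}.

For $a<b$ consider the plane of the matrices $ze_ae_b^*+\bar ze_be_a^*$, which have the norm $\sqrt2|z|$. Put $z=\epsilon\omega$ with $|\omega|=1$. The contribution of this plane to $\mathcal A\Psi_f$ is the coefficient of $\epsilon^2$ in the mean of $\Psi_f$ over $\omega$. The perturbed matrix is $kX(x')k^*$, where
$$x'=x+\frac{\epsilon^2(e_a-e_b)}{x_a-x_b}+O(\epsilon^4),\qquad \theta=\frac{\epsilon}{x_a-x_b}+O(\epsilon^3),$$
$$ke_a=\cos\theta\,e_a+\bar\omega\sin\theta\,e_b,\qquad ke_b=\cos\theta\,e_b-\omega\sin\theta\,e_a,$$
and $k$ fixes the other basis vectors. We have $\det k=1$, and the mean of $ke_a\otimes ke_b$ over $\omega$ is $\cos^2\theta\,e_a\otimes e_b-\sin^2\theta\,e_b\otimes e_a$. Hence the coefficient of $\sgn(w)e_w$ in the mean of $\Psi_f$ is
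$$\cos^2\theta\,f(x'_w)+\sin^2\theta\,f(\sigma_{e_i-e_j}x'_w)=f(x_w)+\epsilon^2K_{e_i-e_j}f(x_w)+O(\epsilon^4),$$
where $w(i)=a$ and $w(j)=b$. Summation over $a<b$ gives the claim.
\end{proof}

Choose a Borel map $X\mapsto k=k(X)$ with $X=kX(\lambda)k^*$ for some $\lambda\in\R^N$. We write $\spec X$ for the ordered version of $\lambda$, and we put $S_X(Y)=kS(k^*Yk)k^*$. The operators $S_X$ are symmetric, bounded and uniformly positive definite. By Krylov's theorem \cite[Theorem 2.6.1]{K}, these properties suffice for the equation
\begin{equation}\label{sde}
dX_t=S_{X_t}\,dH_t,\qquad X_0=X(x),
\end{equation}
to have a weak solution. We fix one, with filtration $(\mathcal F_t)$; uniqueness is not needed. Then $X_t=X(x)+H_t+D_t$, where
\begin{equation}\label{D}
D_t=\int_0^t(S_{X_s}-1)\,dH_s,\qquad \operatorname{rank}(S_X-1)\le2N,\qquad\|S_X-1\|\le1+\beta^{-1/2}.
\end{equation}

\begin{proposition}\label{P}
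If $f$ is a polynomial or a bounded continuous function, then
$$\E\bigl(\Psi_f(X_t)\mid\mathcal F_s\bigr)=\Psi_{P_{t-s}f}(X_s)\qquad(s\le t).$$
\end{proposition}

\begin{proof}
Let $f$ be a polynomial. By It\^o's formula, Lemma \ref{LA} and the equivariance in \eqref{equiA}, the drift of $\Psi_f(X_t)$ is $\Psi_{\cL f}(X_t)/N$. Therefore $s\mapsto\Psi_{P_{t-s}f}(X_s)$ is a local martingale. It is a martingale since \eqref{sde} has bounded coefficients.

The variables $|X_t|$ and $|\xi_t|$ have all exponential moments, so the identity extends by power series to $f=e^{i\langle a,\cdot\rangle}$. Every bounded continuous function is a bounded, locally uniform limit of trigonometric polynomials, and $\|f(X^\otimes)\|\le\sup|f|$. Dominated convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} in type A]
The bound for $D$ follows from \eqref{D}. Let $f_1,\dots,f_r$ be all polynomials or all bounded continuous. Since $g(X^\otimes)\Psi_f(X)=\Psi_{gf}(X)$, repeated use of Proposition \ref{P} gives
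$$\E\bigl(f_1(X_{t_1}^\otimes)\cdots f_r(X_{t_r}^\otimes)\,\Omega\bigr)=\Psi_g(X(x)),\qquad g(x)=\E_x\prod_lf_l(\xi_{t_l}).$$
We take the scalar product with the tensor product $\ell$ of the columns of $L$. On the right we obtain $g(x)$. If $f_l(y)=\prod_ih_{l,i}(y_i)$, then on the left we obtain the expected determinant of the matrix whose $i$-th row is the $i$-th row of $L^*h_{1,i}(X_{t_1})\cdots h_{r,i}(X_{t_r})V$. Multilinearity in the rows now gives \eqref{det}.
\end{proof}

If $g$ is invariant under the Weyl group, then $\Psi_{gf}(X)=g(\spec X)\Psi_f(X)$. Hence $\spec X_t$ is the Bessel process with respect to $(\mathcal F_t)$. Moreover, for such a bounded continuous $g$ and $r=1$, the same proof shows
\begin{equation}\label{weighted}
\E\Bigl(g(\xi_{t_1})\prod_iF(\Xi^i)\Bigr)=\E\bigl(g(\spec X_{t_1})\det F[X]\bigr).
\end{equation}

\section{A matrix process for Dunkl processes of type B}

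Now let $\Omega=\sum_w\sgn(w)\,v_{w(1)}\otimes\dots\otimes v_{w(N)}\in(\C^n)^{\otimes N}$, and define $\Psi_f$ as before. For $k=(k_1,k_2)\in U(N+m)\times U(N)$ we have $\Psi_f(kXk^*)=(\det k_2)^{-1}k^{\otimes N}\Psi_f(X)$. The vectors $\phi_a^\pm=(v_a\pm u_a)/2$ are eigenvectors of $X(x)$ with eigenvalues $\pm x_a$, and $v_a=\phi_a^++\phi_a^-$. Thus
\begin{equation}\label{equiB}
\Psi_f(X(x))=\sum_{w\in S_N}\sum_{\eta\in\{\pm\}^N}\sgn(w)\,f(\eta_1x_{w(1)},\dots,\eta_Nx_{w(N)})\,\bigotimes_i\phi^{\eta_i}_{w(i)} .
\end{equation}
Since $(u_i+v_i)^*\phi_a^+=\delta_{ia}$ and $(u_i+v_i)^*\phi_a^-=0$, we again have $\langle\ell,\Psi_f(X(x))\rangle=f(x)$.

Let $S$ multiply the real parts of the entries $Z_{aa}$ by $\beta^{-1/2}$ and their imaginary parts by $\sqrt{2(\nu-m)}\in\,]0,\sqrt2]$, and let it fix all other entries. Define $\mathcal A$ as before.

\begin{lemma}\label{LB}
For all polynomials $f$ and all $x\in\R^N$, $(\mathcal A\Psi_f)(X(x))=\Psi_{\cL^Bf}(X(x))$.
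\end{lemma}

\begin{proof}
We may assume that the $|x_a|$ are distinct and nonzero. Consider the term $(w,\eta)$ in \eqref{equiB}, and let $y$ be its argument of $f$. The real diagonal directions give $\Delta f(y)/(2\beta)$.

Let $a=w(i)$ and $b=w(j)$ be distinct. On the plane of the perturbations $zu_av_b^*+\bar zu_bv_a^*$ of $Z$, the upper block of $Z$ is Hermitian. It is diagonalized by the rotation from Lemma \ref{LA}, applied to both the $u$'s and the $v$'s. So the mean over $\omega$ maps $\phi_a^{\eta_i}\otimes\phi_b^{\eta_j}$ to
$$\cos^2\theta\,\phi_a^{\eta_i}\otimes\phi_b^{\eta_j}-\sin^2\theta\,\phi_b^{\eta_i}\otimes\phi_a^{\eta_j}.$$
As in Lemma \ref{LA}, the contribution is $K_\alpha f(y)$ with $\alpha=e_i-\eta_i\eta_je_j$. The substitution $u_b\mapsto-u_b$ maps this plane to the plane of the matrices $zu_av_b^*-\bar zu_bv_a^*$, replaces $x_b$ by $-x_b$, and interchanges $\phi_b^\pm$. Hence this second plane contributes $K_\alpha f(y)$ with $\alpha=e_i+\eta_i\eta_je_j$.

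Next perturb $Z$ by $\epsilon\omega u_cv_a^*$ with $c>N$. The $a$-th column becomes $x_a'(\cos\theta\,u_a+\omega\sin\theta\,u_c)$, where $x_a'=x_a+\epsilon^2/(2x_a)+O(\epsilon^4)$ and $\theta=\epsilon/x_a+O(\epsilon^3)$. The index $a$ occurs once in each tensor in \eqref{equiB}. Therefore the mean over $\omega$ replaces $u_a$ by $\cos\theta\,u_a$, that is, $\phi_a^\pm$ by
$$\phi_a^\pm+\frac{\epsilon^2}{4x_a^2}\bigl(\phi_a^\mp-\phi_a^\pm\bigr)+O(\epsilon^4).$$
The coefficient of $\epsilon^2$ is thus $\frac12K_if(y)$. As this perturbation has the norm $\epsilon$, the plane contributes twice this coefficient. The $m$ lower rows together give $mK_if(y)$.

Finally, the mean over the two perturbations $\pm\sqrt{-1}\,\epsilon u_av_a^*$ has the same effect on $x_a$ and $u_a$. This direction contributes $2(\nu-m)\cdot\frac12K_if(y)$. The total coefficient of $K_if(y)$ is $\nu$.
\end{proof}

By the singular value decomposition, each $X\in\fp$ has the form $kX(\lambda)k^*$. We let $\spec X$ be the ordered vector of singular values of $Z$. With Lemma \ref{LB} in place of Lemma \ref{LA}, everything in Section 2 from \eqref{sde} on remains valid word for word. This completes the proof of Theorem \ref{T1}.

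\section{Limit theorems for Dunkl processes of types A and B}

We assume \eqref{hyp}, and at first also $\beta_N<\infty$ and $\nu_N>0$.

\begin{lemma}\label{mart}
Let $M=\int\Gamma\,dH$, where the predictable operators $\Gamma_s$ on $\fp$ have norm at most $c$ and squared Hilbert--Schmidt norm at most $\kappa$. Then, for $u,\rho>0$,
$$\P\Bigl(\sup_{s\le u}|M_s|>2\sqrt{\kappa u/N}+\rho\Bigr)\le\exp\bigl(-N\rho^2/(2c^2u)\bigr).$$
\end{lemma}

\begin{proof}
Put $a^2=\kappa u/N$. By It\^o's formula, $(a^2+|M_s|^2)^{1/2}$ is at most $3a/2$ plus a martingale whose bracket is at most $c^2u/N$ on $[0,u]$. Now use the exponential martingale inequality.
\end{proof}

By \eqref{D} we may take $\kappa=CN$ for $D$, and $\kappa=CN^2$ for $X-X_0$. Hence $\sup_{s\le t}|D_s|$ is bounded in every $L^q$. The same then holds for the operator norm $\sup_{s\le t}\|X_s\|$, since it is true for $H$. Moreover, for $\epsilon>0$ and large $N$,
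\begin{equation}\label{tails}
\P(|D_t|>\epsilon\sqrt N)\le e^{-cN^2},\qquad \P(|\xi_t|^2>CN)=\P(|X_t|^2>CN)\le e^{-N^2}.
\end{equation}

\begin{lemma}\label{traces}
Let $Q$ be a noncommutative $*$-polynomial.
\begin{enumerate}
\item For $F\in\cT$ and $\eta>0$ we have $\P\bigl(|\tr Q(F[X])-\tau Q(F[\ms x])|>\eta\bigr)\le e^{-cN^2}$ for large $N$.
\item For $f\in\cT_{pol}$ we have $\tr Q(f[X])\to\tau Q(f[\ms x])$ in every $L^q$, and $\Tr Q(f[X])-\E\Tr Q(f[X])$ is bounded in every $L^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $X_0+H$ in place of $X$, the normalized traces converge by Voiculescu's asymptotic freeness theorem \cite[Section 5.4]{AGZ}. In type B, note that $H$ is the off-diagonal part of a Hermitian Brownian motion whose entries have the variance $2t/N$.

(1) Lipschitz functions of Hermitian matrices are Lipschitz for the Hilbert--Schmidt norm. So $\tr Q(F[X])$ is a Lipschitz function of $(X_{t_1},\dots,X_{t_r})$ with constant $C/\sqrt N$. Gaussian concentration for $H$ and \eqref{tails} give the claim.

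(2) The moment bounds above show that omitting $D$ changes the normalized trace by $O(N^{-1/2})$ in $L^q$. This proves the first statement.

For the second, let $W$ be a word in the matrices $X_s$, $s\le t_r$, and in deterministic matrices of bounded norm. We show by induction on the number of letters $X$ that $\Tr W-\E\Tr W$ is bounded in all $L^q$, uniformly in the times. Stop all letters at the time $s$ and apply It\^o's formula in $s$. The gradient of $\Tr W$ has the norm $O(\sqrt N)$ in $L^q$, so the martingale part is $O(1)$. By \eqref{D}, replacing $S_X$ by $1$ in the drift changes at most $2N$ second derivatives. Each of them is $O(1)$ in $L^q$ and carries a factor $1/N$, so the error is $O(1)$.

With $S_X=1$, the drift is a finite sum of terms $N^{-1}\Tr W'\,\Tr W''$ with fewer letters $X$. Indeed, $\sum_\gamma E_\gamma YE_\gamma$ equals $(\Tr Y)I$ in type A. In type B it equals $2\Tr(Yp)(I-p)+2\Tr(Y(I-p))p$ with $p=VV^*$. By the induction hypothesis and H\"older's inequality, these terms have bounded fluctuations.
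\end{proof}

An expected determinant may be small because of cancellations. The next lemma excludes this.

\begin{lemma}\label{sub}
Let $M_N$ be random $N\times N$ matrices of uniformly bounded norm, and let $\ms k$ be an operator such that
$$\tfrac1N\log\P\bigl(|\tr Q(M_N)-\tau Q(\ms k)|>\eta\bigr)\to-\infty$$
for all $*$-polynomials $Q$ and all $\eta>0$. Let $Y_1,\dots,Y_N$ be random variables, depending on $N$, with values in $[c,C]$ and
$$\E\prod_i\bigl(1+z(Y_i-1)\bigr)=\E\det\bigl(1+z(M_N-1)\bigr)\qquad(z\in\C).$$
Then $\limsup\frac1N\log\E\prod_iY_i\le\log\Det\ms k$. If $\ms k$ is admissible, the sequence converges to this bound.
\end{lemma}

\begin{proof}
Let $u_N(z)$ be $\frac1N\log|\cdot|$ of the common value, and let $u(z)=\log\Det(1+z(\ms k-1))$. The $u_N$ are subharmonic and locally uniformly bounded above, and $u_N(0)=0=u(0)$. For a matrix $Y$ and $\delta>0$ we have $|\det Y|\le\exp\bigl(\frac N2\tr\log(Y^*Y+\delta)\bigr)$. Approximating the logarithm by polynomials and then letting $\delta\to0$, we get $\limsup u_N(z)\le u(z)$ for all $z$. This gives the first claim.

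For $z\neq0$, the operator $1+z(\ms k-1)$ is invertible if and only if $1-1/z$ is in the resolvent set of $\ms k$. If $\ms k$ is admissible, it is therefore invertible on a domain $O$ containing $0$ and $1$, and $u$ is harmonic on $O$. By \cite[Theorem 4.1.9]{Ho}, each subsequence of $(u_N)$ has a further subsequence converging in $L^1_{loc}$ to a subharmonic function $v$, with $\limsup u_N\le v$ everywhere and equality a.e. Hence $v\le u$ on $O$ and $v(0)\ge0$. The maximum principle gives $v=u$ on $O$. So $u_N\to u$ in $L^1_{loc}(O)$.

Finally, $|1+z(Y_i-1)|\le Y_i(1+C'|z-1|)$, and hence $u_N(z)\le u_N(1)+C'|z-1|$. Taking means over small discs around $1$, we obtain $\liminf u_N(1)\ge u(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Part (3) follows from Theorem \ref{T1}, applied to $1+z(F-1)$, and Lemmas \ref{traces}(1) and \ref{sub}.

For (2) we subtract the bounded constant $\frac1N\sum_i\E f(\Xi^i)$ from $f$. This does not change the asserted variance. Put $\Sigma_j=\sum_if(\Xi^i)^j$. Theorem \ref{T1} for $F=1+zf/\sqrt N$ gives the identity of formal power series
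\begin{equation}\label{newton}
\E\exp\Bigl(-\sum_{j\ge1}\frac{(-z)^j\Sigma_j}{jN^{j/2}}\Bigr)=\E\exp\Bigl(-\sum_{j\ge1}\frac{(-z)^j\Tr f[X]^j}{jN^{j/2}}\Bigr).
\end{equation}
The terms of order one and two, for any $g\in\cT_{pol}$ in place of $f$, show together with Lemma \ref{traces}(2) that $\frac1N\sum_ig(\Xi^i)$ has the mean $\tau(g[\ms x])+o(1)$ and the variance $O(1/N)$. By Jensen's inequality, applied with even powers of $g$, it is also bounded in every $L^q$. Let $v_1$ and $v_2$ be the limits of $\tau((f^2)[\ms x])$ and $\tau(f[\ms x]^2)$ for the centered $f$. Then $\Sigma_2/N\to v_1$ and $\Sigma_j/N^{j/2}\to0$ for $j\ge3$, in every $L^q$.

As $\E\Tr f[X]=\E\Sigma_1=0$, Lemma \ref{traces}(2) shows that the right side of \eqref{newton} tends coefficientwise to $e^{-v_2z^2/2}$. Let $Y=\Sigma_1/\sqrt N$. The coefficient of $z^d$ on the left is the expectation of $Y^d/d!$ plus lower powers of $Y$, with coefficients that converge to constants in every $L^q$. For even $d$, H\"older's inequality shows that $\E Y^d$ is bounded. We can thus pass to the limit and find $\E e^{zY}\to e^{(v_1-v_2)z^2/2}$ coefficientwise. This is (2).

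For fixed $N$, the moments of $\xi$ are polynomials in $1/\beta$ and $\nu$, and they determine the finite-dimensional distributions. So these distributions depend continuously on $(1/\beta,\nu)$. All estimates above are uniform under \eqref{hyp}. Approximating the parameters sufficiently well for each $N$, we extend (2), (3) and the bound for $|\xi_t|$ in \eqref{tails} to $\beta_N=\infty$ and $\nu_N=0$.

For (1) let $f\in\cT$. For small real $\theta$, the operator $1+\theta f[\ms x]$ is admissible, and $e^{\theta f-C\theta^2}\le1+\theta f$. The number $\tau(f[\ms x])$ is real, being the limit of $\E\tr f[X]=\frac1N\sum_i\E f(\Xi^i)$. Hence (3) gives
$$\limsup\tfrac1N\log\E e^{\theta\sum_if(\Xi^i)}\le\theta\tau(f[\ms x])+C\theta^2 .$$
By Chebyshev's inequality, deviations of $\frac1N\sum_if(\Xi^i)$ from $\tau(f[\ms x])$ have exponentially small probability. The Borel--Cantelli lemma and the tightness provided by \eqref{tails} finish the proof.
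\end{proof}

\section{Large deviations and the non-symmetric limit laws}

\begin{proof}[Proof of Theorem \ref{T3}]
We start with type B. Put $\ms z=\ms j^*\ms y_t$ and $\ms w=\ms y_t^*(\ms q-\ms j\ms j^*)\ms y_t$, so that $|\ms y_t|^2=\ms z^*\ms z+\ms w$. In the Gaussian matrix model, $\ms z$ corresponds to $\diag x$ plus a Ginibre matrix, and $\ms w$ to the independent Wishart matrix formed from the $m$ lower rows. Hence $\ms z$ and $\ms w$ have the joint distribution described before Theorem \ref{T3}. The polar decomposition of $\ms y_t$ shows that, for a function $h$ of the position at time $t$,
$$h[\ms x]=(\ms p+\ms j^*)h(\ms x_t)\ms p=h_+(\ms r)+\ms u\,h_-(\ms r).$$
The formulas for $\mu_t$ now follow from Theorem \ref{T2}(1).

Let $h$ be bounded and Lipschitz with $\inf h>0$. Then $\sup|h_-/h_+|<1$, and so
$$h[\ms x]=\bigl(1+\ms u\,(h_-/h_+)(\ms r)\bigr)\,h_+(\ms r)$$
is invertible. Applying this to $h+s$ with $s\ge0$, we see that $]-\infty,0]$ lies in the resolvent set of $h[\ms x]$. So $h[\ms x]$ is admissible. With $h=e^f$, Theorem \ref{T2}(3) gives
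$$\lim\tfrac1N\log\E e^{\sum_if(\xi_t^i)}=\Lambda(f)$$
for every bounded Lipschitz $f$.

In type A we take $F=1+1_I(y_0)(e^{f(y_1)}-1)$. The operator $F[\ms x]=1-\ms e+\ms e\,e^{f(\ms x_t)}$ is block triangular with the positive invertible diagonal blocks $\ms e\,e^{f(\ms x_t)}\ms e$ and $1-\ms e$. It is therefore admissible, and $\log\Det F[\ms x]=\Lambda(f)$.

In both cases $\theta\mapsto\Lambda(f+\theta g)$ is differentiable, because it is $\log\Det$ of an analytic family of invertible operators. By \eqref{tails} the random measures are exponentially tight. We regard them as elements of the space of finite signed measures, with the topology generated by the bounded Lipschitz functions. Exponential tightness and a finite, Gateaux differentiable limit $\Lambda$ imply the large deviation principle with the Legendre transform of $\Lambda$ as good rate function \cite[Corollary 4.6.14]{DZ}.
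\end{proof}

Thus $\mu_t$ is the law of $\ms r$ with a random sign, and the conditional mean of the sign is the conditional expectation of $\ms u$ given $\ms r$.

\begin{example}
The third moment of $\mu_t$ is $\tau(\ms z\ms r^2)=\tau(\ms a^3)+(4+2\nu_0)t\,\tau(\ms a)$. This agrees with the recurrence for the odd moments in \cite[Section 7]{VW}. By Theorem \ref{T2}(2), the sum $N^{-1/2}\sum_i\xi_t^i$ has the limit variance $\tau(\ms r^2)-\tau(\ms z^2)=2(1+\nu_0)t$, as one can also check from the jump rates. For odd $f$ we obtain
$$\Lambda(f)=\tau\bigl(\log\cosh f(\ms r)\bigr)+\log\Det\bigl(1+\ms u\tanh f(\ms r)\bigr).$$
The first term is the one for independent fair signs. The second describes the memory of the non-symmetric start.
\end{example}

\section{Limit theorems for Dunkl kernels of type A}

We now prove Theorem \ref{T4}. We may assume that $x$ and $y$ are ordered. The measure $\pi$ arises when the Dunkl process is conditioned to end in $S_Ny$. This conditioning is on an event of probability of order $e^{-CN^2}$ or less, so Section 4 does not apply directly. We compare the conditioned matrix process with the HCIZ law.

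\begin{lemma}\label{conc}
For each noncommutative polynomial $Q$ and $\eta>0$, under \eqref{hciz} and for large $N$,
$$\P\bigl(|\tr Q(A,B)-\E\tr Q(A,B)|>\eta\bigr)\le e^{-cN^2}.$$
\end{lemma}

\begin{proof}
Call a uniformly bounded sequence of random variables \emph{concentrated} if it has this property. Polynomials in concentrated variables are concentrated.

For $0<t<1$ let $C_t=(1-t)A+tB$ and $Y=C_t+\sqrt{t(1-t)}\,H_1$, with $H_1$ independent of $B$. Then $Y$ is the value at time $t$ of $A+H$, conditioned on the spectrum $y$ at time $1$. If $x$ and $y$ have distinct coordinates, $\spec Y$ is thus the value at time $t$ of $N$ Brownian bridges conditioned not to meet. By Pr\'ekopa's theorem, its density is a Gaussian density of variance $t(1-t)/N$ times a log-concave function. So Gaussian concentration holds, and $\tr h(Y)$ is concentrated for bounded Lipschitz $h$. By continuity this remains true for all $x,y$.

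Given $B$, the variable $\tr h(Y)$ is within $\eta$ of the integral of $h$ against the free convolution of the spectral measure of $C_t$ with a semicircle law, except with probability $e^{-cN^2}$. This holds uniformly in $B$, by Gaussian concentration and compactness. These free convolutions have uniformly bounded supports, and their moments are related to those of $C_t$ by a triangular polynomial system. Hence all $\tr C_t^d$ are concentrated. Varying $t$, we see that the sum of the traces of all words with given numbers of letters $A$ and $B$ is concentrated.

We now reorder words by the loop equation; compare \cite{EO,BGH}. For a word $W$ put
$$R=\tr(W[B,A])+\sum_{W=W_1BW_2}\bigl(\tr W_1\,\tr(BW_2)-\tr(W_1B)\,\tr W_2\bigr).$$
Let $\partial_\gamma$ be the vector field $B\mapsto i[E_\gamma,B]$. Integration by parts in \eqref{hciz} gives
$$iN^2\,\E(Rg)=-\E\sum_\gamma\Tr(E_\gamma W)\,\partial_\gamma g .$$
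Let $R'$ be the real or imaginary part of $R$, and take $g=e^{sN^2R'}$ with real $s$. Since $|W|=O(\sqrt N)$ and $\sum_\gamma|\partial_\gamma R'|^2=O(1/N)$, we get $|\E(R'g)|\le C|s|\,\E g$. Integration in $s$ yields $\E e^{sN^2R'}\le e^{Cs^2N^2}$. So $R$ is concentrated.

By induction on the length, the traces of two words which differ by a transposition of adjacent letters therefore differ by a concentrated variable. As the sum over all orderings is concentrated, each single trace is.
\end{proof}

\begin{lemma}\label{compare}
Let $T\le1$, and let $G$ be a symmetric function on $\R^N$ with $|G|\le C$ and Lipschitz constant $C/\sqrt N$. Then
$$\frac1{\beta N^2}\log\E e^{\beta N^2G(\xi_T)}-\frac1{N^2}\log\E e^{N^2G(\spec(A+H_T))}=O(N^{-1/2}).$$
\end{lemma}

\begin{proof}
For each $\beta>0$ and each start in the closed Weyl chamber, the equation
$$d\lambda_i=\frac{db_i}{\sqrt{\beta N}}+\frac1N\sum_{j\ne i}\frac{dt}{\lambda_i-\lambda_j}+v_i\,dt$$
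with a standard Brownian motion $b$ and $v=0$ has a unique strong solution \cite{CL}. It has the law of the ordered process $\xi$, and for $\beta=1$ that of $\spec(A+H)$. For bounded adapted $v$, Girsanov's theorem provides a solution $\lambda^{\beta,v}$. By the Bou\'e--Dupuis formula \cite{BD}, the first term in the lemma equals
$$\sup_v\E\Bigl(G(\lambda_T^{\beta,v})-\frac1{2N}\int_0^T|v|^2dt\Bigr),$$
and the second is the same expression with $\beta=1$. The singular drift is the gradient of a concave function on the chamber. Hence It\^o's formula gives $\E|\lambda_T^{\beta,v}-\lambda_T^{1,v}|^2\le(\beta^{-1/2}-1)^2T$ for every $v$, and the claim follows.
\end{proof}

We next describe the bridges. With respect to $\prod_{i<j}|z_i-z_j|^{2\beta}dz$, the process $\xi$ has the symmetric transition density \cite{RV}
$$p_t(x,z)=c_{\beta,N}\,t^{-N/2-\beta N(N-1)/2}\,e^{-\beta N(|x|^2+|z|^2)/(2t)}\,E_\beta(\beta Nx/t,z).$$
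Put $\bar p_t(x,z)=\sum_wp_t(x,wz)$. For $T=1-\delta\in\,]0,1[$ let $\mathbf P$ be the law of a pair $(\xi_T,w)$ with the density $p_T(x,z)p_\delta(z,wy)/\bar p_1(x,y)$. Then $w$ has the law $\pi$. Define
$$h(t,z)=\frac1{\beta N^2}\log\frac{\bar p_{1-t}(z,y)}{\bar p_1(x,y)} .$$
By R\"osler's theorem \cite{R}, $E_\beta(\cdot,y)$ is the Laplace transform of a probability measure on the convex hull of $S_Ny$. Consequently
\begin{equation}\label{grad}
N\nabla h(t,z)=\frac{\chi(t,z)-z}{1-t}\qquad\text{with}\qquad|\chi(t,z)|\le K\sqrt N .
\end{equation}
We regard the smooth symmetric function $h(t,\cdot)$ also as a smooth invariant function on $\fp$.

Let $X$ solve \eqref{sde}. Then $Z_t=e^{\beta N^2h(t,X_t)}$ is a martingale on $[0,T]$. Let $\widetilde\P=Z_T\cdot\P$. By \eqref{weighted}, for $r=1$ and $t_1=T$,
\begin{equation}\label{bridge}
\mathbf E\prod_iF(x_i,\xi_T^i)=\widetilde\E\det F[X].
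\end{equation}
Moreover, $\spec X_T$ has under $\widetilde\P$ the law which the ordered vector $\xi_T$ has under $\mathbf P$.

The matrix $b_t=N\nabla h(t,X_t)$ is diagonal in every eigenbasis of $X_t$, so $S_{X_t}b_t=\beta^{-1/2}b_t$. Hence $dZ=\sqrt\beta N\,Z\langle b,dH\rangle$. Under $\widetilde\P$, the process $\widetilde H=H-\sqrt\beta\int b\,dt$ is a Brownian motion, and
\begin{equation}\label{tilt}
dX_t=S_{X_t}\,d\widetilde H_t+b_t\,dt .
\end{equation}
From \eqref{grad}, Lemma \ref{mart} and Gronwall's lemma we obtain two bounds. Each of them holds with $\widetilde\P$-probability at least $1-e^{-N^2}$:
\begin{equation}\label{apriori}
\sup_{t\le T}|b_t|\le C_\delta\sqrt N,\qquad\qquad |X_T-A|\le C\sqrt{TN}\quad\text{if }T\le\tfrac12 .
\end{equation}

\begin{lemma}\label{last}
Let $\delta\le\frac12$.
\begin{enumerate}
\item $\widetilde\P\bigl(|\spec X_T-y|>C\sqrt{\delta N}\bigr)\le e^{-N^2}$, with $C$ independent of $\delta$.
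\item Let $\Sigma=\sum_i\min(|\xi_T^i-(wy)_i|,1)$. If $\delta=\delta_N\to0$, then $\mathbf Ee^{q\Sigma}=e^{o(N)}$ for each $q>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $\xi'=w^{-1}\xi_T$ has the density $p_\delta(y,z)\bar p_{1-\delta}(z,x)/\bar p_1(y,x)$. So it is the position at time $\delta$ of the bridge from $y$ to $S_Nx$. Let $X^\circ$ be the tilted matrix process for this bridge. By \eqref{apriori}, $|X^\circ_\delta-\diag y|\le C\sqrt{\delta N}$ except with probability $e^{-N^2}$. The Hoffman--Wielandt inequality gives (1).

For (2), let $\kappa$ be the projection of $\R$ onto $[-K-1,K+1]$ and let $\epsilon>0$. For a large constant $C_1$, the function $F(y_0,y_1)=1+\epsilon+C_1(\kappa(y_0)-\kappa(y_1))^2$ dominates $e^{q\min(|y_0-y_1|,1)}$ for $|y_0|\le K$. The matrix $F[X^\circ]$ has bounded norm. Except with probability $e^{-N^2}$, its Hilbert--Schmidt distance from $(1+\epsilon)I$ is $O(\sqrt{\delta N})$. Since $|\det Y|\le(\tr Y^*Y)^{N/2}$, formula \eqref{bridge} for the reversed bridge gives $\limsup\frac1N\log\mathbf Ee^{q\Sigma}\le\log(1+\epsilon)$.
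\end{proof}

\begin{proposition}\label{key}
Let $Q$ be a $*$-polynomial and $\eta>0$. For every sufficiently small $\delta>0$ there is $c>0$ such that, for large $N$,
$$\widetilde\P\bigl(|\tr Q(F[X])-\tau Q(F[\ms a,\ms b])|>\eta\bigr)\le e^{-cN^2}.$$
\end{proposition}

\begin{proof}
Write $\tr Q(F[X])-\tau Q(F[\ms a,\ms b])=\Theta(X_T)$. The function $\Theta$ is Lipschitz with constant $C/\sqrt N$. By Lemma \ref{conc} and polynomial approximation, there is $c_0>0$ with
\begin{equation}\label{c0}
\P(|\Theta(B)|>\eta/2)\le e^{-c_0N^2}\qquad\text{for large }N.
\end{equation}

Let $G=\max(h(T,\cdot),0)$. The formula for $p_t$ and \eqref{grad} show that $G\le C_\delta$, and that $G$ has the Lipschitz constant $C_\delta/\sqrt N$. As $\E e^{\beta N^2G(\xi_T)}\le2$, Lemma \ref{compare} gives
\begin{equation}\label{free}
\E e^{N^2G(A+H_T)}\le e^{o(N^2)} .
\end{equation}

Put $X'=A+\widetilde H+\int b\,dt$ and $M=N\int_0^T\langle b,d\widetilde H\rangle$, with bracket $[M]=N\int_0^T|b|^2dt$. By Girsanov's theorem, with localization and Fatou's lemma, we have
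\begin{equation}\label{gir}
\widetilde\E\bigl(\Phi(X'_T)\,e^{-M-[M]/2}\bigr)\le\E\,\Phi(A+H_T)\qquad(\Phi\ge0).
\end{equation}
On the other hand, $\beta N^2h(T,X_T)=\log Z_T=\sqrt\beta M+\frac\beta2[M]$. Therefore
\begin{equation}\label{dens}
M+\tfrac12[M]=N^2h(T,X_T)+(1-\beta^{-1/2})M .
\end{equation}

For $\epsilon>0$ let $\mathcal G$ be the event on which
$$|M|\le\epsilon N^2,\qquad |X_T-X_T'|\le\epsilon\sqrt N,\qquad|\spec X_T-y|\le C\sqrt{\delta N}.$$
Its complement has $\widetilde\P$-probability at most $e^{-cN^2}$, with $c$ depending on $\delta$ and $\epsilon$. For the first condition this follows from \eqref{apriori} and the exponential martingale inequality. For the second we apply Lemma \ref{mart} to $X-X'=\int(S_X-1)\,d\widetilde H$. The third is Lemma \ref{last}(1).

On $\mathcal G$, the expression \eqref{dens} is at most $N^2(G(X_T')+C_\delta\epsilon)$. If in addition $|\Theta(X_T)|>\eta$, then $X_T'$ lies in
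$$\mathcal B=\bigl\{Y:\ |\spec Y-y|\le C(\sqrt\delta+\epsilon)\sqrt N,\ \ |\Theta(Y)|>\eta-C\epsilon\bigr\}.$$
Thus \eqref{gir} implies
$$\widetilde\P\bigl(\mathcal G,\,|\Theta(X_T)|>\eta\bigr)\le e^{C_\delta\epsilon N^2}\,\E\bigl(1_{\mathcal B}(A+H_T)\,e^{N^2G(A+H_T)}\bigr).$$

Given $\spec(A+H_T)=z$, we have $A+H_T=U\diag(z)U^*$, where $U$ has the law \eqref{hciz} with $z/T$ in place of $y$. The density of this law with respect to \eqref{hciz} is at most $e^{2N|x||z/T-y|}$. For the spectra occurring in $\mathcal B$, this is at most $e^{C(\sqrt\delta+\epsilon)N^2}$, and $\Theta(U\diag(z)U^*)$ differs from $\Theta(U\diag(y)U^*)$ by at most $C(\sqrt\delta+\epsilon)$. For small $\delta$ and $\epsilon$, \eqref{c0} and \eqref{free} now yield
$$\widetilde\P\bigl(\mathcal G,\,|\Theta(X_T)|>\eta\bigr)\le\exp\Bigl(N^2\bigl(C_\delta\epsilon+C(\sqrt\delta+\epsilon)-c_0+o(1)\bigr)\Bigr).$$
The constants $C$ and $c_0$ do not depend on $\delta$ or $\epsilon$. Choosing first $\delta$ and then $\epsilon$ small finishes the proof.
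\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By Proposition \ref{key} and a diagonal argument, we can let $\delta=\delta_N\to0$ so slowly that $M_N=F[X]$ satisfies, under $\widetilde\P$, the first hypothesis of Lemma \ref{sub} with $\ms k=F[\ms a,\ms b]$. The second hypothesis holds by \eqref{bridge} for $1+z(F-1)$. With $\Pi_T=\prod_iF(x_i,\xi_T^i)$ we obtain
$$\tfrac1N\log\mathbf E\Pi_T\to\log\Det F[\ms a,\ms b].$$
Let $\Pi_1=\prod_iF(x_i,(wy)_i)$. Then $|\log\Pi_1-\log\Pi_T|\le C\Sigma$. For $p>1$, H\"older's inequality and Lemma \ref{last}(2) give
$$\mathbf E\Pi_1\le\bigl(\mathbf E\Pi_T^p\bigr)^{1/p}e^{o(N)}\le\bigl(C^{(p-1)N}\,\mathbf E\Pi_T\bigr)^{1/p}e^{o(N)},$$
and the same holds with $\Pi_1$ and $\Pi_T$ interchanged. Letting $p\downarrow1$ proves the limit formula. The two consequences follow from it exactly as Theorems \ref{T2}(1) and \ref{T3}(2) followed from Theorem \ref{T2}(3).
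\end{proof}

\begin{thebibliography}{BBBH}

\bibitem[AG]{AG} R. Allez, A. Guionnet, A diffusive matrix model for invariant $\beta$-ensembles. \textit{Electron. J. Probab.} 18 (2013).

\bibitem[AGZ]{AGZ} G.W. Anderson, A. Guionnet, O. Zeitouni, An Introduction to Random Matrices. Cambridge University Press, 2010.

\bibitem[BBBH]{BBBH} M. Bauer, D. Bernard, P. Biane, L. Hruza, Bernoulli variables, classical exclusion processes and free probability. \textit{Ann. Henri Poincar\'e} 25 (2024).

\bibitem[BGH]{BGH} S. Belinschi, A. Guionnet, J. Huang, Large deviation principles via spherical integrals. \textit{Probab. Math. Phys.} 3 (2022), 543--625.

\bibitem[Be]{Be} L. Benigni, Fermionic eigenvector moment flow. \textit{Probab. Theory Rel. Fields} 179 (2021), 733--775.

\bibitem[Bi]{Bi} P. Biane, Processes with free increments. \textit{Math. Z.} 227 (1998), 143--174.

\bibitem[BD]{BD} M. Bou\'e, P. Dupuis, A variational representation for certain functionals of Brownian motion. \textit{Ann. Probab.} 26 (1998), 1641--1659.

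\bibitem[BY]{BY} P. Bourgade, H.-T. Yau, The eigenvector moment flow and local quantum unique ergodicity. \textit{Comm. Math. Phys.} 350 (2017), 231--278.

\bibitem[CL]{CL} E. C\'epa, D. L\'epingle, Diffusing particles with electrostatic repulsion. \textit{Probab. Theory Rel. Fields} 107 (1997), 429--449.

\bibitem[DZ]{DZ} A. Dembo, O. Zeitouni, Large Deviations Techniques and Applications, 2nd ed. Springer, 1998.

\bibitem[EO]{EO} B. Eynard, N. Orantin, Mixed correlation functions in the 2-matrix model, and the Bethe ansatz. \textit{J. High Energy Phys.} 2005, no. 8, 028.

\bibitem[Gu]{Gu} A. Guionnet, First order asymptotics of matrix integrals; a rigorous approach towards the understanding of matrix models. \textit{Comm. Math. Phys.} 244 (2004), 527--569.

\bibitem[GZ]{GZ} A. Guionnet, O. Zeitouni, Large deviations asymptotics for spherical integrals. \textit{J. Funct. Anal.} 188 (2002), 461--515.

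\bibitem[H]{Ho} L. H\"ormander, The Analysis of Linear Partial Differential Operators I. Springer, 1983.

\bibitem[HM]{HM} J. Huang, C. McSwiggen, Asymptotics of generalized Bessel functions and weight multiplicities via large deviations of radial Dunkl processes. \textit{Probab. Theory Rel. Fields} 190 (2024); arXiv:2305.04131.

\bibitem[K]{K} N.V. Krylov, Controlled Diffusion Processes. Springer, 1980.

\bibitem[M]{M} J. Mundo, A geometric construction of the radial Dunkl and Heckman--Opdam processes. Preprint 2026, arXiv:2611.10190.

\bibitem[R]{R} M. R\"osler, Positivity of Dunkl's intertwining operator. \textit{Duke Math. J.} 98 (1999), 445--463.

\bibitem[RV]{RV} M. R\"osler, M. Voit, Markov processes related with Dunkl operators. \textit{Adv. Appl. Math.} 21 (1998), 575--643.

\bibitem[TL]{TL} V. Toledano Laredo, A Kohno--Drinfeld theorem for quantum Weyl groups. \textit{Duke Math. J.} 112 (2002), 421--451.

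\bibitem[VW]{VW} M. Voit, J.H.C. Woerner, Limit theorems for Bessel and Dunkl processes of large dimensions and free convolutions. \textit{Stoch. Proc. Appl.} 143 (2022), 207--253; arXiv:2009.13928.

\bibitem[W]{W} Y. Wang, Classical free Brownian motion from the finite free heat flow. Preprint 2026, arXiv:2611.36844.

\end{thebibliography}
\end{document}
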